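\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\ceq}{\coloneqq}
\newcommand{\qn}[1]{[#1]_q}
\newcommand{\qbin}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_{q}}
\newcommand{\fm}{\mathsf{F}}
\newcommand{\tm}{\mathsf{T}}
\newcommand{\am}{\mathsf{A}}
\newcommand{\gm}{\mathsf{G}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Trees, forests, and total positivity: a short proof]
{Trees, forests, and total positivity: a short proof for the
\texorpdfstring{\MakeLowercase{$q$}}{q}-trees and
\texorpdfstring{\MakeLowercase{$q$}}{q}-forests matrices}
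\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gilmore's theorem that the $q$-forests and $q$-trees
matrices are coefficientwise totally positive. Both come from the family of
matrices with entries $\qbin{n}{k}\qn{n+r}^{\,n-k}$. The $q$-Pascal rule shows
that each member of this family is built from the next by adding nonnegative
multiples of columns to their left-hand neighbours, and the theorem follows by
induction on the size of the matrix. The same argument gives a generalisation
to two infinite sequences of indeterminates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

For $n\geq1$, the numbers
\begin{equation}
f_{n,k}\ceq\binom{n-1}{k-1}n^{n-k}
\qquad\text{and}\qquad
t_{n,k}\ceq\binom{n}{k}n^{n-k}
\end{equation}
are both refinements of Cayley's formula. The first counts forests of $k$
rooted trees on $n$ labelled vertices. The second counts rooted trees on $n+1$
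labelled vertices whose root is larger than exactly $k$ of its
children~\cite{Chauve00}. With $f_{0,k}=t_{0,k}=\delta_{0k}$ they form the
\emph{forests matrix} $\fm$ and the \emph{trees matrix} $\tm$.

We call a real matrix \emph{totally positive} if it has no negative
minor.\footnote{Some authors say ``totally nonnegative''.
See~\cite{Fallat11,Pinkus10} for the general theory.}
Sokal~\cite{Sokal} proved that $\fm$ is totally positive (see
also~\cite[Section~5.4]{Zhu}), and Chen and Sokal~\cite{ChenSokal} did the same
for $\tm$. Their proofs use production matrices and exponential Riordan arrays.

Our subject is the $q$-analogue of these results. Write
$\qn{n}\ceq1+q+\cdots+q^{n-1}$ and $\qn{n}!\ceq\qn{1}\cdots\qn{n}$, so that
$\qn{0}=0$ and $\qn{0}!=1$. Let
\begin{equation}
\qbin{n}{k}\ceq\frac{\qn{n}!}{\qn{k}!\,\qn{n-k}!}
\end{equation}
for $0\leq k\leq n$, and let it be $0$ otherwise. The \emph{$q$-forests matrix}
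$\fm(q)$ and the \emph{$q$-trees matrix} $\tm(q)$ of Gilmore~\cite{Gilmore} are
the unit-lower-triangular matrices, indexed by $n,k\geq0$, whose entries for
$n>k$ are
\begin{equation}
f_{n,k}(q)\ceq\qbin{n-1}{k-1}\qn{n}^{\,n-k}
\qquad\text{and}\qquad
t_{n,k}(q)\ceq\qbin{n}{k}\qn{n}^{\,n-k}.
\end{equation}
For a polynomial $P$ we write $P\succeq0$ if all its coefficients are
nonnegative. A matrix of polynomials is \emph{coefficientwise totally positive}
(TP for short) if every minor is $\succeq0$. We shall prove:

\begin{theorem}[Gilmore {\cite[Theorem~1.2]{Gilmore}}]\label{thm.main}
Both $\fm(q)$ and $\tm(q)$ are coefficientwise totally positive in $\Z[q]$.
\end{theorem}

The only earlier proof that we know of is Gilmore's, which has three stages. He
first represents $\fm(q)$ by a planar network whose weights are rational
functions of $q$; this requires the evaluation of a nested sum over paths. He
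then shows, by a double induction that commutes bidiagonal matrices past their
inverses, that a second network with polynomial weights has the same path
matrix, and applies the Lindstr\"om--Gessel--Viennot lemma. Finally, a separate
identity carries the result from $\fm(q)$ to $\tm(q)$. Later, Khiar, Mainar,
Royo-Amondarain and Rubio~\cite{Khiar} applied Neville elimination to the
coefficient matrix of the $q$-Abel polynomials, which is $\fm(q)$ up to
diagonal scaling. Their multipliers are again rational in $q$, and they obtain
total positivity for each real $q>0$.

We replace all three stages by a single recurrence,
equation~\eqref{eq.rec} below. To see it one has to allow a shift in the base
$\qn{n}$. For each integer $r\geq0$, let $\am_r$ be the unit-lower-triangular
matrix with $(n,k)$-entry
\begin{equation}\label{eq.Ar}
\qbin{n}{k}\qn{n+r}^{\,n-k}\qquad(n>k\geq0).
\end{equation}
Writing $1\oplus M$ for the block-diagonal matrix with blocks $(1)$ and $M$, we
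have
\begin{equation}\label{eq.special}
\tm(q)=\am_0\qquad\text{and}\qquad\fm(q)=1\oplus\am_1.
\end{equation}
The recurrence says that $\am_r$ is obtained from $1\oplus\am_{r+1}$ by column
operations that preserve total positivity.

Several ingredients have precedents. At $q=1$ the matrix $\am_r$ is the
binomial row-generating matrix of $\tm$, studied in~\cite{ChenSokal}, evaluated
at $x=r$. Building a matrix from a smaller one bordered by a $1$ is the
mechanism of the production-matrix method~\cite[Section~2]{Sokal}. The case
$r=0$ of the recurrence is Gilmore's identity relating $\tm(q)$ to
$\fm(q)$~\cite[Section~3.3]{Gilmore}, and our column operations follow the same
alternating pattern as the layers of his second network. What we add is the
observation that the intermediate matrices have the closed form~\eqref{eq.Ar},
so that one layer can be checked at a time.

Section~\ref{sec.prelim} records the standard facts we need, with proofs, and
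Section~\ref{sec.proof} proves Theorem~\ref{thm.main}. No outside result is
used. Section~\ref{sec.further}, which is not needed for the theorem, recovers
Gilmore's network and gives a generalisation.

\section{Preliminaries}\label{sec.prelim}

\subsection{Two operations that preserve total positivity}

\begin{lemma}\label{lem.ops}
Let $M$ be a TP matrix. Then the following matrices are also TP:
\begin{enumerate}[(i)]
\item the matrix $1\oplus M$;
\item the matrix obtained from $M$ by adding $c$ times column $k+1$ to column
$k$, where $c\succeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every minor of $1\oplus M$ is $0$, $1$, or a minor of $M$.

(ii) A minor can change only if it uses column $k$ but not column $k+1$. It
then increases by $c$ times the determinant in which column $k+1$ takes the
place of column $k$. The columns of this determinant are still in increasing
order, so it is a minor of $M$.
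\end{proof}

\subsection{Identities for \texorpdfstring{$q$}{q}-binomial coefficients}

By definition $\qn{i+j}=\qn{i}+q^i\qn{j}$ for $i,j\geq0$. For $0\leq k<n$ we
have
\begin{align}
\qbin{n}{k}&=\qbin{n-1}{k-1}+q^k\qbin{n-1}{k},\label{eq.pascal}\\
\qn{n}\qbin{n-1}{k}&=\qn{k+1}\qbin{n}{k+1}.\label{eq.absorb}
\end{align}
The first identity is $\qn{n}=\qn{k}+q^k\qn{n-k}$ multiplied by
$\qn{n-1}!/(\qn{k}!\,\qn{n-k}!)$. Both sides of the second equal
$\qn{n}!/(\qn{k}!\,\qn{n-k-1}!)$.

\section{Coefficientwise total positivity of the
\texorpdfstring{$q$}{q}-forests and \texorpdfstring{$q$}{q}-trees
matrices}\label{sec.proof}

We treat the whole family at once.

\begin{proposition}\label{prop.family}
The matrix $\am_r$ is TP for every integer $r\geq0$.
\end{proposition}

Given $r$, write $a_{n,k}$ for the entries of $\am_r$ and $b_{n,k}$ for those
of $1\oplus\am_{r+1}$. Both matrices are unit-lower-triangular. Since
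$(n-1)+(r+1)=n+r$, the same base occurs in row $n$ of each: for $n\geq1$ and
$0\leq k\leq n$,
\begin{equation}\label{eq.ab}
a_{n,k}=\qbin{n}{k}\qn{n+r}^{\,n-k},\qquad
b_{n,k}=\qbin{n-1}{k-1}\qn{n+r}^{\,n-k}.
\end{equation}

\begin{lemma}\label{lem.rec}
For all $n,k\geq0$,
\begin{equation}\label{eq.rec}
a_{n,k}=b_{n,k}+q^k\qn{r}\,b_{n,k+1}+q^{k+r}\qn{k+1}\,a_{n,k+1}.
\end{equation}
\end{lemma}

\begin{proof}
If $n\leq k$, both sides equal $\delta_{nk}$. If $n>k$,
then~\eqref{eq.pascal} and~\eqref{eq.absorb} give, respectively,
\[
a_{n,k}=b_{n,k}+q^k\qn{n+r}\,b_{n,k+1}
\qquad\text{and}\qquad
\qn{n}\,b_{n,k+1}=\qn{k+1}\,a_{n,k+1}.
\]
Substitute $\qn{n+r}=\qn{r}+q^r\qn{n}$ into the first equation and apply the
second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.family}]
Every minor lies in the block with rows and columns $0,\ldots,N$ for some $N$.
We show by induction on $N$ that this block of $\am_r$ is TP for all $r$. For
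$N=0$ it is the matrix $(1)$.

Let $N\geq1$, and let $(\bfa_0,\ldots,\bfa_N)$ and $(\bfb_0,\ldots,\bfb_N)$ be
the blocks of $\am_r$ and $1\oplus\am_{r+1}$, written as lists of columns. They
have the same last column, $\bfa_N=\bfb_N$. The second block is TP, by the
induction hypothesis for $r+1$ and Lemma~\ref{lem.ops}(i). Apply two sweeps of
column operations to it.
\begin{enumerate}[(1)]
\item For $k=0,1,\ldots,N-1$ in turn, add $q^k\qn{r}$ times column $k+1$ to
column $k$. At that moment column $k+1$ is still $\bfb_{k+1}$, so column $k$
becomes $\bfb_k+q^k\qn{r}\,\bfb_{k+1}$.
\item For $k=N-1,\ldots,1,0$ in turn, add $q^{k+r}\qn{k+1}$ times column $k+1$
to column $k$. At that moment column $k+1$ is already $\bfa_{k+1}$, so column
$k$ becomes $\bfa_k$ by~\eqref{eq.rec}.
\end{enumerate}
The result is $(\bfa_0,\ldots,\bfa_N)$, and it is TP by
Lemma~\ref{lem.ops}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
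By~\eqref{eq.special}, the case $r=0$ of Proposition~\ref{prop.family} is the
statement for $\tm(q)$. The case $r=1$, together with Lemma~\ref{lem.ops}(i),
gives the statement for $\fm(q)$.
\end{proof}

As an illustration, here are the two sweeps for $r=1$ and $N=2$:
\[
\begin{bmatrix}1&&\\0&1&\\0&\qn{3}&1\end{bmatrix}
\longrightarrow
\begin{bmatrix}1&&\\1&1&\\ \qn{3}&\qn{3}+q&1\end{bmatrix}
\longrightarrow
\begin{bmatrix}1&&\\ \qn{2}&1&\\ \qn{3}^{\,2}&\qn{2}\qn{3}&1\end{bmatrix}.
\]

\section{Further comments and an open problem}\label{sec.further}

\subsection{Gilmore's planar network}

The $q$-Pascal rule has a second form,
$\qbin{n}{k}=q^{n-k}\qbin{n-1}{k-1}+\qbin{n-1}{k}$. If we use it in the proof
of Lemma~\ref{lem.rec}, together with $\qn{n+r}=\qn{n}+q^n\qn{r}$, we get
\begin{equation}\label{eq.dual}
a_{n,k}=q^{n-k}b_{n,k}+q^n\qn{r}\,b_{n,k+1}+\qn{k+1}\,a_{n,k+1}.
\end{equation}
For $r\geq1$ let $\gm_r$ be the matrix with entries $q^{(r-1)(n-k)}a_{n,k}$.
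Then $1\oplus\gm_{r+1}$ has entries $q^{r(n-k)}b_{n,k}$. Let $L(c_k)$ denote
the unit-lower-bidiagonal matrix with $c_k$ in position $(k+1,k)$ for each
$k\geq0$. After multiplication by $q^{(r-1)(n-k)}$, equation~\eqref{eq.dual}
reads
\begin{equation}
\gm_r=(1\oplus\gm_{r+1})\,C_r,\qquad
C_r\ceq L\bigl(q^{k+r}\qn{r}\bigr)\,L\bigl(-q^{r-1}\qn{k+1}\bigr)^{-1}.
\end{equation}
Since $\fm(q)=1\oplus\gm_1$, iteration gives
\begin{equation}
\fm(q)=\cdots(I_3\oplus C_3)(I_2\oplus C_2)(I_1\oplus C_1),
\end{equation}
where $I_r$ is the identity matrix of size $r$, and only finitely many factors
affect any given entry. These factors are the transfer matrices of the network
with polynomial weights in~\cite[Section~5]{Gilmore}. Thus that network, too,
can be verified without passing through rational functions.

\subsection{A generalisation with infinitely many variables}

For sequences $\bfy=(y_j)_{j\geq0}$ and $\bfz=(z_j)_{j\geq0}$, let
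$\am(\bfy,\bfz)$ be the unit-lower-triangular matrix with entries
\begin{equation}
a_{n,k}\ceq\qbin{n}{k}\prod_{j=k}^{n-1}\bigl(y_j+z_j\qn{n}\bigr)
\qquad(n\geq k\geq0).
\end{equation}
The choice $y_j=\qn{r}$, $z_j=q^r$ gives $\am_r$.

\begin{proposition}
If the $y_j$ and $z_j$ are indeterminates, then $\am(\bfy,\bfz)$ is
coefficientwise totally positive jointly in $q$, $\bfy$ and $\bfz$.
\end{proposition}

\begin{proof}
We prove the statement for all sequences of polynomials $y_j,z_j\succeq0$, in
any set of indeterminates that includes $q$. Put $y'_j\ceq y_{j+1}+z_{j+1}$ and
$z'_j\ceq qz_{j+1}$, which are again $\succeq0$. Since $\qn{n}=1+q\qn{n-1}$,
the entries of $1\oplus\am(\bfy',\bfz')$ for $n\geq1$ and $0\leq k\leq n$ are
\[
b_{n,k}=\qbin{n-1}{k-1}\prod_{j=k}^{n-1}\bigl(y_j+z_j\qn{n}\bigr).
\]
For $n>k$, identities~\eqref{eq.pascal} and~\eqref{eq.absorb} now give
\begin{align*}
a_{n,k}&=b_{n,k}+q^k\bigl(y_k+z_k\qn{n}\bigr)b_{n,k+1}\\
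&=b_{n,k}+q^ky_k\,b_{n,k+1}+q^kz_k\qn{k+1}\,a_{n,k+1},
\end{align*}
and for $n\leq k$ the first and last expressions both equal $\delta_{nk}$. The
induction that proved Proposition~\ref{prop.family} therefore applies, with
multipliers $q^ky_k$ in the first sweep and $q^kz_k\qn{k+1}$ in the second.
\end{proof}

Our argument does not address the conjectures on Hankel-total positivity
in~\cite[Section~6]{Gilmore}. It also makes no use of the statistic on forests
that $f_{n,k}(q)$ records~\cite[Section~3]{Gilmore}, which suggests the
following:

\begin{problem}
Express each minor of $\fm(q)$ as a generating polynomial for a natural set of
tuples of forests.
\end{problem}

\end{document}
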